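\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{nota}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}

\title{Non-integrability of planar maps\\ via rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first integrals near an elliptic fixed point of a planar map that has only countably many periodic orbits for infinitely many periods. If some Birkhoff constant is non-zero, no continuous first integral has closed level curves around the point. This needs no invariant measure. If the map is also smooth and measure preserving and the point is non-resonant, every $\cC^1$ first integral is infinitely flat, whatever its level sets are. Examples show that $\cC^1$ cannot be replaced by Lipschitz, nor flat by constant. These results sharpen a criterion of Cima, Gasull and Ma\~nosa. We apply them to the Cohen map, to birational maps, and to area preserving H\'enon maps. For the last ones we remove the hypothesis on the Birkhoff constants, except for finitely many multipliers in each degree.
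\end{abstract}

\section{Introduction and main results}

An integrable planar map whose rotation number varies has whole curves of periodic points, so non-integrability can be proved by counting these points. Moser \cite{Mo} argued in this way for polynomial area preserving maps (see also \cite{Cu}), and Lowther \cite{L} for the Cohen map. Cima, Gasull and Ma\~nosa \cite{CGM} turned the idea into a general criterion, which rules out very smooth first integrals with a non-degenerate extremum. Our main result, Theorem~\ref{T-main}, extends that criterion to continuous first integrals and to maps without an invariant measure. It also treats $\cC^1$ first integrals with arbitrary level sets.

Throughout, $F$ is a homeomorphism between open subsets of $\R^2$, and $p$ is a fixed point at which $F$ is differentiable. We assume that $p$ is \emph{elliptic}: the eigenvalues $\lambda,\bar\lambda$ of $DF(p)$ satisfy $|\lambda|=1$ and $\lambda\ne\pm1$. A \emph{first integral} is a real function $V$, defined near $p$, with $V\circ F=V$ near $p$.

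We call $F$ \emph{$\cC^0$-locally integrable at $p$} if it has a continuous first integral $V$ such that $V(p)=0$, $V>0$ elsewhere, and $\{V=h\}$ is a Jordan curve surrounding $p$ for every small $h>0$. The $\cC^m$-local integrability of \cite{CGM} asks in addition that $V\in\cC^m$ and that $p$ be a non-degenerate critical point. We call $F$ \emph{measure preserving} if, near $p$, it preserves a finite Borel measure that is positive on non-empty open sets. No density is required.

We say that $p$ is a \emph{twist point of order $n\ge 1$} if, in some real analytic coordinate $z\in\C$ centered at $p$,
\begin{equation}\label{E-twist}
F(z)=\lambda z\left(1+i\,b\,|z|^{2n}\right)+o(|z|^{2n+1}),\qquad b\in\R\setminus\{0\}.
\end{equation}
This holds when $F\in\cC^{2n+1}$, $\lambda^\ell\ne1$ for $1\le\ell\le 2n+2$, and the first non-vanishing Birkhoff constant is $B_n=i\,b$, see \cite{AP}. If instead $\operatorname{Re}B_n\ne0$, then $p$ attracts or repels, and every continuous first integral is constant near $p$.

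By $N$-periodic we mean of minimal period $N$. Our hypothesis on periodic points is:
\begin{itemize}
\item[(P)] There are a neighborhood $\U$ of $p$ and an unbounded sequence $\{N_k\}_k$ such that, for each $k$, at most countably many $N_k$-periodic orbits lie in $\U$.
\end{itemize}

Theorem 1 of \cite{CGM} concerns a $\cC^{2n+2}$-map with a non-vanishing invariant density of class $\cC^{2n+3}$. It assumes that $\lambda^\ell\neq1$ for $1\le\ell\le2n+1$, that the first non-vanishing Birkhoff constant is $B_n=i\,b$, and that (P) holds with ``finitely'' in place of ``countably''. It concludes that the map is not $\cC^{2n+4}$-locally integrable. We prove:

\begin{teo}\label{T-main}
Let $p$ be a twist point of order $n$ of a map $F$ satisfying {\rm(P)}.
\begin{enumerate}
\item[(i)] $F$ is not $\cC^0$-locally integrable at $p$.
\item[(ii)] If $V$ is a first integral of class $\cC^m$, $m\ge1$, then all its derivatives of orders $1,\dots,m$ vanish at $p$. In particular, analytic first integrals are constant near $p$.
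\item[(iii)] Assume also that $F$ is measure preserving and of class $\cC^{2n+1}$, and let $V$ be any $\cC^1$ first integral. Then $V$ is constant on a continuum that contains $p$ and is not reduced to $p$. If moreover $F\in\cC^\infty$ and $\lambda$ is not a root of unity, then
\[
V(z)-V(p)=O(|z|^k)\quad\text{for every } k.
\]
\end{enumerate}
\end{teo}

Items (i) and (ii) use neither an invariant measure nor smoothness of $F$ away from $p$. Items (ii) and (iii) impose nothing on the level sets or the critical points of $V$. The next result allows every resonance and does not assume \eqref{E-twist}.

\begin{teo}\label{T-res}
Let $F$ satisfy {\rm(P)} and be $\cC^0$-locally integrable at $p$. Then $p$ is not a twist point, and the following holds.
\begin{enumerate}
\item[(i)] If $\lambda$ is not a root of unity, some neighborhood of $p$ contains no other periodic point.
\item[(ii)] If $\lambda$ is a primitive $q$-th root of unity, every neighborhood of $p$ contains uncountably many $q$-periodic orbits. If moreover $F$ is measure preserving, then $F^q=\Id$ near $p$.
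\end{enumerate}
\end{teo}

A map with $F^q=\Id$ is linearized by $\frac1q\sum_{j<q}DF(p)^{-j}F^j$. Hence \emph{a $\cC^\infty$ measure preserving map that satisfies {\rm(P)} and is not formally linearizable at $p$ is not $\cC^0$-locally integrable at $p$}. Rotations show that linearizable maps must be excluded. For the same reason, Theorem~\ref{T-res} covers the case $\lambda^{2n+2}=1$, which is allowed in \cite{CGM} and in which \eqref{E-twist} may fail. So the hypotheses of \cite[Thm.~1]{CGM} always exclude $\cC^0$-local integrability.

The strongest conclusion one could hope for in Theorem~\ref{T-main} is that all smooth first integrals are constant near $p$. This is false, and item (iii) is sharp in the following sense.

\begin{teo}\label{T-sharp}
There are $\cC^\infty$ diffeomorphisms $G$ and $\widehat G$ of a closed disc, satisfying {\rm(P)}, whose center is a twist point with $\lambda$ not a root of unity, and such that:
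\begin{enumerate}
\item[(i)] $G$ preserves area and has a Lipschitz first integral with $|z|^2/4\le V(z)\le|z|^2/2$.
\item[(ii)] $G$ has a $\cC^\infty$ first integral that is not constant in any neighborhood of the center.
\item[(iii)] $\widehat G$, which is not measure preserving, has a $\cC^\infty$ first integral with a strict minimum at the center.
\end{enumerate}
\end{teo}

We do not know whether (ii) can happen for an analytic map.

The proofs in \cite{CGM} rely on Lie symmetries, which need smooth data. Ours use only rotation numbers and recurrence. For symplectic twist maps with a continuous foliation by invariant graphs, it is known that the rational leaves consist of periodic points, see Arnaud and Zavidovique \cite{AZ}. Without an invariant measure this fails \cite{Go,An}, and Lemma~\ref{L-curves} gives a substitute. The recent paper \cite{An} also gives normal forms for analytic maps having a non-degenerate analytic first integral. The main difficulty in Theorem~\ref{T-main}(iii) is that Sard's theorem fails for $\cC^1$ functions of two variables, so there may be no regular closed level curve. We work instead near a single regular point. There we use the fact that a twist map turns vertical chords in only one direction, which is the mechanism of Birkhoff's theorem on invariant curves \cite{H,FL}.

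Our first application is to the Cohen map
\begin{equation}\label{E-Cohen}
F(x,y)=\left(y,-x+\sqrt{y^2+1}\right).
\end{equation}
It has no algebraic first integral \cite{RT}, and it is not $\cC^6$-locally integrable \cite{L,CGM}.

\begin{teo}\label{T-Cohen}
The Cohen map is not $\cC^0$-locally integrable at $p=(\sqrt3/3,\sqrt3/3)$. Each of its $\cC^1$ first integrals satisfies $V(z)-V(p)=O(|z-p|^k)$ for every $k$.
\end{teo}

The second application is to birational maps. These include the families $(y,f(y)/x)$ and $(y,-x+f(y))$, with $f$ rational, which are treated in \cite{CGM} under conditions on the degree of $f$.

\begin{teo}\label{T-bir}
Let $F$ be a real birational map of the plane, regular at an elliptic fixed point $p$. If $F$ has no non-constant rational first integral, then it satisfies {\rm(P)}. Consequently, if $p$ is a twist point and $F$ is $\cC^0$-locally integrable at $p$, then $F$ has a non-constant rational first integral.
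\end{teo}

The algebraic step in its proof is a case of Cantat's theorem on invariant hypersurfaces \cite{Ca}. We include the short argument.

In the third application no Birkhoff constant has to be computed. Consider the H\'enon maps
\begin{equation}\label{E-Henon}
F(x,y)=(y,-x+f(y)),\qquad f\in\R[y],\quad \deg f=d\ge2.
\end{equation}

\begin{teo}\label{T-Henon}
For each $d\ge2$ there is a finite set $\mathcal E_d$ of algebraic numbers, all integral over $\Z[1/(2d+2)!]$, with the following property. Let $p$ be an elliptic fixed point of a map \eqref{E-Henon}, with $\lambda+1/\lambda\notin\mathcal E_d$. Then $F$ is not $\cC^0$-locally integrable at $p$. If moreover $\lambda$ is not a root of unity, then $p$ is a twist point and all the conclusions of Theorem~\ref{T-main} hold. One can take $\mathcal E_2=\emptyset$.
\end{teo}

We have not been able to decide whether $\mathcal E_d$ can be taken empty for every $d$.

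Section~\ref{S-prelim} contains the two lemmas on rotation numbers and the proof of Theorem~\ref{T-res}. Theorem~\ref{T-main} is proved in Section~\ref{S-main}, and Theorem~\ref{T-sharp} in Section~\ref{S-sharp}. The applications are in Section~\ref{S-appl}.

\section{Preliminary results}\label{S-prelim}

\subsection{Lifts and rotation numbers}

Take $p=0$ and a coordinate in which $DF(0)z=\lambda z$, with $\lambda=e^{2\pi i\omega}$. At a twist point we use the coordinate of \eqref{E-twist}. Write $z=e^{s+i\theta}$ and $w=(\theta,s)$, so that the $w$-plane covers $\C\setminus\{0\}$. We denote by $\wt A$ the preimage of a set $A$, and put $T(\theta,s)=(\theta+2\pi,s)$. Let
\[
\delta(z)=\frac1{2\pi}\arg\frac{F(z)}z
\]
be the continuous determination that tends to $\omega$ as $z\to0$. Then $\wt F(\theta,s)=(\theta+2\pi\delta(z),\log|F(z)|)$ is a lift of $F$ that commutes with $T$. The rotation number of a point is
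\[
\rho(z)=\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\delta(F^j(z)),
\]
when this limit exists.

We will use two elementary facts. First, if $\gcd(M,N)=1$, every fixed point of $T^{-M}\wt F^N$ projects to an $N$-periodic point. Second, any interval $J$ of positive length contains a reduced fraction $M/N$ for every large $N$. Indeed, by inclusion--exclusion there are at least $|J|\varphi(N)-2^{\nu(N)}$ of them, where $\varphi$ is Euler's function and $\nu(N)$ is the number of prime divisors of $N$. This quantity tends to infinity.

\subsection{Closed level curves. Proof of Theorem \ref{T-res}}

Let $F$ be $\cC^0$-locally integrable at $p$, and put $\Gamma_h=\{V=h\}$. Let $\B$ be a small disc centered at $p$. If $h$ is small and $0<h<\min_{\partial\B}V$, then $\Gamma_h$ meets $\B$ but not $\partial\B$, so it lies in $\B$. By connectedness, $V<h$ inside $\Gamma_h$ and $V>h$ in the part of $\B$ outside $\Gamma_h$. Thus the curves $\Gamma_h$ are nested and shrink to $p$. Each of them is invariant.

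The set $\wt\Gamma_h$ is a properly embedded line. We order it so that $T(w)>w$. Since $\wt F$ commutes with $T$, it is increasing on this line. By Poincar\'e's theory \cite[Ch.~11]{KH}, $\rho$ exists and has a constant value $\varrho(h)$ on $\Gamma_h$. Moreover, on $\wt\Gamma_h$ the map $\Psi=T^{-M}\wt F^N$ satisfies $\Psi<\Id$, has a fixed point, or satisfies $\Psi>\Id$, according as $\varrho(h)<M/N$, $\varrho(h)=M/N$, or $\varrho(h)>M/N$.

We have $\varrho(h)=\int\delta\,d\mu$ for every invariant probability measure $\mu$ on $\Gamma_h$. As $h\to h_0$, any weak limit of such measures is invariant and carried by $\Gamma_{h_0}$. Hence $\varrho$ is continuous.

\begin{lem}\label{L-curves}
If $\varrho$ is not constant on $(0,h_1)$ then, for every large $N$, the set $\{V<h_1\}$ contains uncountably many $N$-periodic points.
\end{lem}

\begin{proof}
Choose a reduced fraction $M/N$ in the interior of $\varrho((0,h_1))$, and put $\Psi=T^{-M}\wt F^N$. If $\varrho=M/N$ on an interval, each of the corresponding curves contains an $N$-periodic point, and we are done.

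Otherwise the closures of $\{\varrho<M/N\}$ and $\{\varrho>M/N\}$ cover $(0,h_1)$, so they have a common point $h_0$ in this interval. We show that $\Psi=\Id$ on $\wt\Gamma_{h_0}$.

Suppose that $\Psi(w_0)>w_0$ for some $w_0\in\wt\Gamma_{h_0}$. Take a disc $\Delta$ centered at $w_0$ such that $\Psi(\Delta)\cap\Delta=\emptyset$ and $\Psi>\Id$ on $\Delta\cap\wt\Gamma_{h_0}$. This disc meets both sides of $\wt\Gamma_{h_0}$, so it meets $\wt\Gamma_h$ for all $h$ near $h_0$. Choose such an $h$ with $\varrho(h)<M/N$. Then $\Delta$ contains a segment $\beta$ that joins $\wt\Gamma_{h_0}$ to $\wt\Gamma_h$ and whose interior lies between them.

By the Schoenflies theorem, the closed region between these lines is a strip, and $\Psi$ preserves it. The arcs $\beta$ and $\Psi(\beta)$ are disjoint cross-cuts of this strip, so their endpoints come in the same order on both lines. But $\Psi$ moves one endpoint of $\beta$ forward and the other backward, a contradiction. The case $\Psi(w_0)<w_0$ is symmetric.
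\end{proof}

\begin{proof}[Proof of Theorem \ref{T-res}]
Take $h_1$ so small that $\{V<h_1\}\subset\U$. By (P) and Lemma~\ref{L-curves}, $\varrho$ is constant on $(0,h_1)$. Since $\delta(z)\to\omega$, we get $\varrho\equiv\omega$.

At a twist point, $2\pi(\delta(z)-\omega)=b|z|^{2n}(1+o(1))$ has a strict constant sign near $p$, so $\varrho(h)\neq\omega$ for small $h$. Hence $p$ is not a twist point.

If $\omega$ is irrational, the curves $\Gamma_h$ contain no periodic points. If $\omega$ has denominator $q$, each of them contains a $q$-periodic orbit, and all its recurrent points are $q$-periodic. When $F$ is measure preserving, recurrent points are dense in $\{V<h_1\}$ by Poincar\'e's recurrence theorem. Therefore $F^q=\Id$ there.
\end{proof}

\subsection{Twist and recurrence}\label{SS-twist}

Assume now that $F$ is measure preserving, of class $\cC^{2n+1}$, and satisfies \eqref{E-twist}. Replacing $z$ by $\bar z$ if necessary, we take $b>0$. The remainder in \eqref{E-twist} has derivative $o(|z|^{2n})$. So, writing $\Theta$ for the first component of $\wt F$, we have $D\wt F\to\Id$ and $\partial_s\Theta=2nb|z|^{2n}(1+o(1))$ as $z\to0$.

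Fix a disc $\B$ centered at $p$, so small that $F^{\pm1}$ are defined and preserve the measure near $\overline\B$, and that on the half-plane $\wt\B$
\begin{equation}\label{E-cone}
\|D\wt F-\Id\|\le\tfrac12,\qquad \partial_\theta\Theta>0,\qquad\partial_s\Theta>0.
\end{equation}

\begin{lem}\label{L-twist}
Let $D$ be a connected invariant open set with $p\in D$ and $\overline D\subset\B$. Let $O$ be the unbounded component of $\C\setminus\overline D$, and let $A\subset\B$ be an invariant open set. Suppose that $z_*\in A\cap D$ and $z'_*\in A\cap O$ lie on the same ray from $p$, with $0<|z_*|<|z'_*|$. Then there are points $z,z'$, arbitrarily close to $z_*,z_*'$, whose rotation numbers exist and are different.
\end{lem}

\begin{proof}
The sets $\wt D$ and $\wt O$ are open, connected, unbounded and disjoint. Hence no loop in $\wt D$ winds around a point $w'\in\wt O$. So the argument of the vector $w'-w$ has a unique continuous determination $a(w,w')$, for $w\in\wt D$, that tends to $\pi/2$ when $s(w)\to-\infty$ with $\theta(w)$ bounded. The function $a$ is continuous on $\wt D\times\wt O$, and $a(Tw,Tw')=a(w,w')$.

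The map $F^{-1}$ sends bounded components of $\C\setminus\overline D$ to bounded ones, so $F(O\cap\B)\subset O$. For $w\in\wt D$ and $w'\in\wt O\cap\wt\B$ we claim that
\begin{equation}\label{E-step}
|a(\wt Fw,\wt Fw')-a(w,w')|\le\pi/6.
\end{equation}
By \eqref{E-cone} and the convexity of $\wt\B$, this holds modulo $2\pi$. The difference is continuous in $w$ and tends to $0$ as $w$ goes down vertically, which proves \eqref{E-step}.

Choose lifts $w_*,w'_*$ of $z_*,z'_*$ on the same vertical line, and put $a_0=a(w_*,w'_*)\in\pi/2+2\pi\Z$. Then
\begin{equation}\label{E-oneway}
a(w,w')\le a_0\quad\Longrightarrow\quad a(\wt Fw,\wt Fw')<a_0.
\end{equation}
This follows from \eqref{E-step} when $a(w,w')\le a_0-\pi/3$. Otherwise $w'-w$ has non-negative first component and positive second component. Then $\Theta(w')>\Theta(w)$ by \eqref{E-cone}, and together with \eqref{E-step} this gives \eqref{E-oneway}.

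Moving $w'_*$ slightly to the left, we find small discs $W\subset\wt D\cap\wt A$ and $W'\subset\wt O\cap\wt A$, as close as we wish to $w_*$ and $w'_*$, such that
\begin{equation}\label{E-cross}
a(\wt Fw,\wt Fw')<a_0<a(w,w')\qquad\text{on } W\times W'.
\end{equation}
The map $F\times F$ preserves the product measure on $A\times A$, and $\delta$ is bounded. By the ergodic theorem there is $(w,w')\in W\times W'$ whose projection $(z,z')$ has the following two properties. The limits $\rho(z)$ and $\rho(z')$ exist, and $(z,z')$ returns to the projection of $W\times W'$ at times $n_1<n_2<\cdots$ with $n_i=O(i)$. Define integers $m_i,j_i$ by
\[
\wt F^{n_i}(w)\in T^{m_i}W,\qquad \wt F^{n_i}(w')\in T^{m_i+j_i}W'.
\]

The $j_i$ are pairwise distinct. Indeed, suppose that $j_i=j_l$ with $i<l$, and follow the orbit of the pair $(w,T^{-j_i}w')$. By \eqref{E-cross} we have $a<a_0$ at time $n_i+1$, and by \eqref{E-oneway} this remains true at all later times. But \eqref{E-cross} also gives $a>a_0$ at time $n_l$.

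Therefore $|j_i|\ge(i-1)/2$ for infinitely many $i$. Since $j_i/n_i\to\rho(z')-\rho(z)$ and $n_i=O(i)$, this limit is not zero.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S-main}

The key step for item (iii) is the following result, in which no level curve is assumed to be regular.

\begin{propo}\label{P-key}
Let $F$ and $\B$ be as in Section~\ref{SS-twist}. Let $V$ be a $\cC^1$ function with $V(p)=0$ and $V\circ F^{\pm1}=V$ near $\overline\B$. Suppose that $V$ has no zeros on some Jordan curve in $\B$ surrounding $p$. Then, for every large $N$, the disc $\B$ contains uncountably many $N$-periodic orbits.
\end{propo}

\begin{proof}
We may assume that $V>h_1>0$ on the curve. For $0<h<h_1$, let $D_h$ be the component of $\{V<h\}$ containing $p$, and let $O_h$ be the unbounded component of $\C\setminus\overline{D_h}$. The set $\overline{D_h}$ lies inside the curve. Both $D_h$ and $\partial D_h$ are invariant, and $V=h$ on $\partial D_h$.

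\smallskip
\noindent\emph{Step 1: a box of regular level arcs.} Sard's theorem does hold for $\cC^1$ functions of one variable. Choose a regular value $h_0\in(0,h_1)$ of the restriction of $V$ to the positive real axis. Let $z_0$ be the largest real point of $\overline{D_{h_0}}$. Then $V(z_0)=h_0$ and $\partial_rV(z_0)\ne0$, where $r=|z|$. Hence $(\theta,V)$ are coordinates on a neighborhood $Q\subset\B$ of $z_0$, given in these coordinates by $|\theta|<\varepsilon$, $|V-h_0|<\varepsilon$.

The connected set $Q\cap\{V<h_0\}$ meets $D_{h_0}$, so it is contained in $D_{h_0}$. By the choice of $z_0$, it follows that $\partial_rV>0$ on $Q$. Since $D_{h_0}=\bigcup_{h<h_0}D_h$, some $D_{h'}$ with $h'<h_0$ meets $Q$. For $h'\le h\le h_0$ we obtain
\begin{equation}\label{E-box}
Q\cap\{V<h\}\subset D_h,\qquad Q\cap\{V=h\}\subset\partial D_h,\qquad Q\cap\{V>h\}\subset O_h.
\end{equation}
The last inclusion holds because $Q\cap\{V>h\}$ is connected, misses $\overline{D_h}$, and meets the half-line $(z_0,\infty)$.

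\smallskip
\noindent\emph{Step 2: two different rotation numbers.} Choose real points $z_*,z'_*\in Q$ and a value $h$ with $h'<V(z_*)<h<V(z'_*)<h_0$. Apply Lemma~\ref{L-twist} with $D=D_h$ and $A=D_{h_0}$. We get $z,z'\in Q$ with $\rho(z)\ne\rho(z')$, whose values $h_-=V(z)$ and $h_+=V(z')$ satisfy $h'<h_-<h_+<h_0$.

\smallskip
\noindent\emph{Step 3: periodic points.} Consider the arcs $\sigma:[h_-,h_+]\to Q$ from $z$ to $z'$ with $V(\sigma(h))=h$. Uncountably many of them are pairwise disjoint except for their endpoints. It suffices to find, for all large $N$ and all $\sigma$, an $N$-periodic point in the interior of $\sigma$.

Extend $\sigma$ to a path $\Sigma$ from $p$ to infinity by adding two pieces that do not depend on $\sigma$. The first goes from $p$ to $z$ and, except for $z$, lies in $D_{h_-}$. The second goes from $z'$ to infinity and, except for $z'$, lies in $O_{h_+}$. They exist by \eqref{E-box}. We take $\Sigma$ radial near both ends, and not returning to $p$. For each $h\in[h_-,h_+]$, the path $\Sigma$ meets $\partial D_h$ exactly once, at $\sigma(h)$.

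Let $\Sigma^*$ be the lift of $\Sigma$ through a fixed lift of $z$, and let $\sigma^*\subset\Sigma^*$ be the lift of $\sigma$. The path $\Sigma^*$ runs from $s=-\infty$ to $s=+\infty$ inside a strip $|\theta|\le K$, with $K$ independent of $\sigma$.

Fix a compact interval $J$ of positive length, strictly between $\rho(z)$ and $\rho(z')$. For large $N$ choose a reduced fraction $M/N\in J$, and put $\Psi=T^{-M}\wt F^N$. If $N$ is large enough, independently of $\sigma$, then $\Psi$ sends the endpoints of $\sigma^*$ to opposite sides of the strip. Hence $\Psi(\sigma^*(h))\in\Sigma^*$ for some $h\in(h_-,h_+)$. This point projects to $F^N(\sigma(h))\in\partial D_h$, so it must be $\sigma^*(h)$. Thus $\sigma(h)$ is $N$-periodic, and its orbit lies in $\partial D_h\subset\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Item (i) is contained in Theorem~\ref{T-res}. In the remaining items we normalize $V(p)=0$.

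(ii) Suppose that the Taylor polynomial of $V$ has a first non-zero homogeneous term $V_j$, with $1\le j\le m$. From $V\circ F=V$ we get $V_j(\lambda z)=V_j(z)$. By \eqref{E-twist},
\[
\log\frac{F(z)}{\lambda z}=ib|z|^{2n}+o(|z|^{2n}).
\]
Fix $\tau>0$ and $|\zeta|=1$, and put $L=\lfloor\tau r^{-2n}\rfloor$. As $r\to0$, the first $L$ iterates of $r\zeta$ have modulus $r(1+o(1))$, and
\[
r^{-1}\lambda^{-L}F^L(r\zeta)\longrightarrow e^{ib\tau}\zeta.
\]
Dividing $V(F^L(r\zeta))=V(r\zeta)$ by $r^j$ and passing to the limit gives $V_j(e^{ib\tau}\zeta)=V_j(\zeta)$. Hence $V_j=\kappa|z|^j$, and we may assume that $\kappa>0$. Then $\partial_rV=j\kappa r^{j-1}(1+o(1))>0$ near $p$. So the level sets of $V$ in a small disc are Jordan curves surrounding $p$, which contradicts (i).

(iii) Take $\B\subset\U$ small. By (P) and Proposition~\ref{P-key}, every Jordan curve in $\B$ surrounding $p$ meets the compact set $\{V=0\}\cap\overline\B$. Therefore the component $Z$ of this set that contains $p$ reaches $\partial\B$, since otherwise a polygonal Jordan curve avoiding the set would separate $p$ from $\partial\B$. This proves the first assertion.

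Assume now that $F\in\cC^\infty$ and that $\lambda$ is not a root of unity. Fix $k\ge2$ and put $K=2k+4n+1$. After a polynomial change of coordinates, the Birkhoff normal form gives
\[
\log\frac{F(z)}z=i\,\Omega(|z|)+O(|z|^K),\qquad \Omega(r)=2\pi\omega+br^{2n}+\cdots,
\]
where $\Omega$ is a polynomial of degree less than $K$. It is real. Otherwise $|F(z)|-|z|$ would have a strict constant sign near $p$, which is impossible for a measure preserving map.

For small $r$, put $\eta=r^k$ and $L=\lceil r^{-k-2n}\rceil$. If $r\le|z|\le r+\eta$, then
\[
|F^L(z)|=|z|+O(Lr^{K+1})=|z|+o(\eta),
\]
and $\wt F^L$ increases $\theta$ by $L\,\Omega(|z|)+O(L^2r^K)=L\,\Omega(|z|)+o(1)$. Moreover,
\[
L\,\bigl(\Omega(r+\eta)-\Omega(r)\bigr)\sim 2nb/r\longrightarrow\infty .
\]

The continuum $Z$ contains a continuum $Z_r$ that lies in the annulus $r\le|z|\le r+\eta$ and meets both boundary circles. If $Z_r$ misses some ray, it has a connected lift in a vertical strip of width $2\pi$. The image of this lift under $\wt F^L$ then has width greater than $2\pi$, so $F^L(Z_r)$ meets every ray.

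Since $V$ vanishes on both $Z_r$ and $F^L(Z_r)$, in either case every ray contains a zero of $V$ whose modulus differs from $r$ by at most $2\eta$. Hence $|V(z)|\le2r^k\max|\nabla V|$ for $|z|=r$.
\end{proof}

\begin{nota}
In item (iii), $V=V(p)$ on every small invariant Jordan curve around $p$ with irrational rotation number, and in particular on the KAM curves. Indeed, such a curve meets $Z$, and $V$ is constant on it because all its orbits have the same limit set.
\end{nota}

\section{Sharpness of the criterion. Proof of Theorem \ref{T-sharp}}\label{S-sharp}

We need a relative form of the usual transversality argument for periodic points, compare \cite{R}.

\begin{lem}\label{L-generic}
Let $F_1$ be a $\cC^\infty$ diffeomorphism of a closed disc $\mathbb D$, and let $Y\supset\partial\mathbb D$ be a closed invariant set. Then there is a $\cC^\infty$ diffeomorphism $G$ that agrees with $F_1$ on $Y$, together with all its derivatives, and has only countably many periodic points outside $Y$. If $F_1$ preserves area, $G$ can be taken area preserving.
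\end{lem}

\begin{proof}
The diffeomorphisms that agree with $F_1$ on $Y$ to infinite order form a Baire space in the $\cC^\infty$ topology, and so do the area preserving ones. Given $N,m\ge1$, let $K(G)$ be the compact set of fixed points $z$ of $G^N$ with $\operatorname{dist}(z,Y)\ge1/m$ and $|G^j(z)-z|\ge1/m$ for $0<j<N$. The condition that $DG^N-\Id$ be invertible on $K(G)$ is open.

It is also dense. For each $z\in K(G)$ choose two Hamiltonians whose vector fields are independent at $z$, supported in a small disc that avoids $Y$ and the other points of the orbit of $z$. For $\tau\in\R^\ell$, let $G_\tau$ be the composition of $G$ with the flows of $\ell$ of these Hamiltonians, at times $\tau_1,\dots,\tau_\ell$. By compactness, they can be chosen so that $(\tau,z)\mapsto G_\tau^N(z)-z$ is a submersion near $\{0\}\times K(G)$. By Sard's theorem, $G_\tau$ satisfies the condition for almost every small $\tau$.

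Take $G$ satisfying the condition for all $N$ and $m$. Then each $N$-periodic point outside $Y$ is an isolated fixed point of $G^N$, so there are only countably many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sharp}]
Put $I=|z|^2/2$, fix an irrational $\omega$, and let
\[
F_0(\theta,I)=(\theta+2\pi\omega+I,\ I),\qquad\text{that is,}\qquad F_0(z)=\lambda ze^{i|z|^2/2}.
\]
Call $I$ resonant if $\omega+I/2\pi\in\Q$, and let $\mathbb D=\{I\le I_*\}$ with $I_*>0$ not resonant. Enumerate the resonant values in $(0,I_*)$. Cover the $j$-th one, say $I$, by an open subinterval of $(0,I_*)$ centered at $I$ and of length at most $2^{-j-2}I$. The complement $C\subset[0,I_*]$ of these intervals is closed, and
\[
I/2\le|C\cap[0,I]|\le I\qquad\text{for all } I\le I_*.
\]

Choose resonant values $I_k\to0$, with $\omega+I_k/2\pi=M_k/N_k$ reduced and $N_k$ even. Choose also functions $\chi_k(I)$, equal to $1$ near $I_k$, supported in pairwise disjoint closed intervals that avoid $C$. Below, the numbers $\varepsilon_k>0$ are taken so small that the modified map is a $\cC^\infty$ diffeomorphism and differs from $F_0$ by a map that is flat at the origin. The origin then remains a twist point.

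\smallskip
\noindent\emph{Construction of $G$.} We have $F_0=R_k\circ\Phi_k$, where $R_k$ is the rotation of angle $2\pi M_k/N_k$ and $\Phi_k$ is the time-one map of the Hamiltonian $(I-I_k)^2/2$. On the support of $\chi_k$, replace this Hamiltonian by
\[
H_k=\tfrac12(I-I_k)^2+\varepsilon_k\chi_k(I)\psi_k(\theta),
\]
where $\psi_k$ is smooth, $2\pi/N_k$-periodic, and equal to $\theta^2/2$ near $0$. We also require $N_k\sqrt{\varepsilon_k}/2\pi\notin\Q$. This defines an area preserving map $F_1$.

The flow of $H_k$ commutes with $R_k$ and is linear near $(0,I_k)$. So a small closed ellipse $E_k$ centered at this point, bounded by a level curve of $H_k$, is periodic under $F_1$. Its return map is linearly conjugate to the irrational rotation of angle $N_k\sqrt{\varepsilon_k}$.

Let $Y$ be the union of the circles $\{I=c\}$, $c\in C$, and the orbits of the ellipses $E_k$. It is closed and invariant, and contains only countably many periodic points. The map $G$ given by Lemma~\ref{L-generic} therefore has only countably many periodic points.

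The map $G$ preserves each circle $\{I=c\}$, $c\in C$, and hence each annulus between them. So $V=|C\cap[0,I]|$ is a first integral, which proves (i). For (ii), take on $E_k$ a non-zero smooth function of $H_k$ that vanishes near $\partial E_k$. Transport it to the orbit of $E_k$ and extend it by zero. The sum of these functions, with rapidly decreasing positive weights, is the required first integral.

\smallskip
\noindent\emph{Construction of $\widehat G$.} Now let
\[
F_1(\theta,I)=\Bigl(\theta+2\pi\omega+I+\sum_k\varepsilon_k\chi_k(I)\sin N_k\theta,\ I\Bigr),
\]
with $\varepsilon_k$ so small that $\chi_k=1$ on $A_k=\{|I-I_k|\le\varepsilon_k\}$. On each circle of $A_k$, the equation $I-I_k+\varepsilon_k\sin N_k\theta=0$ has a solution, and it gives a periodic orbit with rotation number $M_k/N_k$. So all periodic points in $A_k$ have the even period $N_k$.

Apply Lemma~\ref{L-generic} with $Y=\{0\}\cup\partial\mathbb D\cup\bigcup_kA_k$. The resulting map $\widehat G$ satisfies (P) with the odd periods. Take a smooth function of $I$ that is flat at $0$, strictly increasing on each $A_k$, and constant on the gaps between these annuli. It is a first integral with a strict minimum at the origin. By Theorem~\ref{T-main}(iii), $\widehat G$ is not measure preserving.
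\end{proof}

\section{Applications}\label{S-appl}

\subsection{The Cohen map}

\begin{proof}[Proof of Theorem \ref{T-Cohen}]
The map \eqref{E-Cohen} is analytic and preserves area. At $p$ we have $\lambda+1/\lambda=1/2$. This is not an algebraic integer, so $\lambda$ is not a root of unity. It is shown in \cite[Secs.~2.3 and 4]{CGM} that the first Birkhoff constant at $p$ is non-zero and purely imaginary, and that there are finitely many $N$-periodic points whenever $3\nmid N$. Hence Theorem~\ref{T-main} applies.
\end{proof}

\subsection{Birational maps}

\begin{proof}[Proof of Theorem \ref{T-bir}]
Assume that (P) fails, and let $\U$ be a neighborhood of $p$ on which $F$ is regular and has invertible derivative. For every large $N$, the union $\Pi_N$ of the $N$-periodic orbits contained in $\U$ is infinite. It is not Zariski dense, since otherwise $F^N=\Id$ and there would be no larger periods.

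Let $P_N\in\C[x,y]$ be a reduced equation of the one-dimensional part of the Zariski closure of $\Pi_N$. If $P_N$ and $P_{N'}$ have a common irreducible factor, then $F^N$ and $F^{N'}$ are both the identity on the corresponding curve. This curve contains points of both minimal periods, so $N=N'$. Thus the polynomials $P_N$ are pairwise coprime.

Choose curves $S,S'$ such that $F:\C^2\setminus S\to\C^2\setminus S'$ is an isomorphism. It maps $\Pi_N\setminus S$ onto $\Pi_N\setminus S'$. Hence $(P_N\circ F)/P_N$ has neither zeros nor poles outside $S$. Modulo constants, such rational functions form a finitely generated group. So some non-trivial finite product $R=\prod P_N^{a_N}$, with $a_N\in\Z$, satisfies $R\circ F=cR$ for a constant $c$.

Take a large $N'$ that does not occur in this product, and a point of $\Pi_{N'}$ at which $R$ is regular and non-zero. Evaluating $R\circ F^{N'}=c^{N'}R$ there gives $c^{N'}=1$. Hence the real or the imaginary part of $R^{N'}$ is a non-constant rational first integral. The last assertion of the theorem now follows from Theorem~\ref{T-main}(i).
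\end{proof}

\subsection{H\'enon maps}

Translate the fixed point of \eqref{E-Henon} to the origin, and write
\[
f(y)=ty+g(y),\qquad g(y)=\sum_{j=2}^da_jy^j,\qquad t=\lambda+1/\lambda.
\]
For the moment we allow complex $t$ and $a_j$, with $\lambda$ not a root of unity. Put
\[
c_k=\lambda^k+\lambda^{-k}-t=\lambda^{-k}(\lambda^{k+1}-1)(\lambda^{k-1}-1).
\]
Then $c_k\ne0$ for $k\ne\pm1$. Moreover $c_0=2-t$ and, for $|k|\ge2$, $c_k$ is a monic polynomial in $t$ of degree $|k|$ with integer coefficients.

For a power series in $u,v$, let $[\,\cdot\,]_k$ denote the sum of its terms in $u^iv^j$ with $i-j=k$. By induction on the degree, there is a unique series $X(u,v)$ without constant term such that
\begin{equation}\label{E-rec}
[X]_1=u,\qquad [X]_{-1}=v,\qquad c_k[X]_k=[g(X)]_k\quad(k\ne\pm1).
\end{equation}

If $F$ is formally conjugate to $\Lambda(u,v)=(\lambda u,v/\lambda)$, then
\begin{equation}\label{E-lin}
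[g(X)]_1=0.
\end{equation}
Indeed, the second component $X$ of the conjugacy satisfies $X\circ\Lambda+X\circ\Lambda^{-1}=f(X)$, that is, $c_k[X]_k=[g(X)]_k$ for all $k$. The formal map $([X]_1,[X]_{-1})$ is invertible and commutes with $\Lambda$. Composing with its inverse gives the normalization in \eqref{E-rec}, and \eqref{E-lin} is the equation for $k=1$.

\begin{lem}\label{L-val}
If $g\ne0$ and \eqref{E-lin} holds, then $t$ is integral over $\Z[1/(2d+2)!]$.
\end{lem}

\begin{proof}
Suppose not. Then some valuation ring $\mathcal O$ of $\C$ contains $\Z[1/(2d+2)!]$ but not $t$, see \cite[Cor.~5.22]{AM}. Its residue field is algebraically closed, of characteristic zero or greater than $2d+2$. Modulo the maximal ideal, $t/c_0\equiv-1$ and $t/c_k\equiv0$ for $|k|\ge2$.

Replacing $g(y)$ by $g(\kappa y)/\kappa$ changes $X$ into $X(\kappa u,\kappa v)/\kappa$ and preserves \eqref{E-lin}. Among roots $(t/a_j)^{1/(j-1)}$ with $a_j\ne0$, take as $\kappa$ one of largest valuation. Then $g/t$ has coefficients in $\mathcal O$, and its reduction $\gamma$ is not zero. By \eqref{E-rec} and induction, $X$ has coefficients in $\mathcal O$. Its reduction has the form $\overline X=u+v+\beta(uv)$, and
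\begin{equation}\label{E-red}
\beta+[\gamma(\overline X)]_0=0,\qquad[\gamma(\overline X)]_1=0.
\end{equation}

Let $\Gamma$ be a primitive of $\gamma$ of degree $e=\deg\gamma+1$, so that $3\le e\le d+1$. Write $\langle\,\cdot\,\rangle$ for the constant term in $x$, and define the polynomial
\[
W(\xi,\eta)=\tfrac12\eta^2+\bigl\langle\Gamma\bigl(\eta+\xi(x+1/x)\bigr)\bigr\rangle .
\]
With $u=\xi x$ and $v=\xi/x$, the equations \eqref{E-red} say that $\partial_\eta W$ and $\partial_\xi W$ vanish on the formal curve $\eta=\beta(\xi^2)$. So these polynomials have a non-constant common factor, since otherwise the ideal they generate would contain a non-zero polynomial in $\xi$.

The leading form of $W$ is a non-zero multiple of
\[
W_e=\bigl\langle(\eta+\xi(x+1/x))^e\bigr\rangle=\sum_{j}\frac{e!}{j!^2(e-2j)!}\,\xi^{2j}\eta^{e-2j}.
\]
Its two partial derivatives are non-zero, so they too have a common factor, and hence a common zero other than the origin. At this zero $\xi\ne0$, because $\partial_\eta W_e(0,\eta)=e\eta^{e-1}$. By Euler's identity, $P(\eta)=W_e(1,\eta)$ has a multiple root.

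Comparing coefficients shows that $P$ satisfies the Legendre-type equation
\[
(\eta^2-4)P''-(2e-1)\eta P'+e^2P=0.
\]
Since $m(m-1)\ne0$ in the residue field for $2\le m\le e$, a multiple root must be $\pm2$. But $P(\pm2)=(\pm1)^e\binom{2e}{e}\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Henon}]
For each $N$, the map has finitely many $N$-periodic points. Indeed, the leading forms of the cyclic system $x_{j-1}+x_{j+1}=f(x_j)$ are multiples of $x_j^d$ and vanish simultaneously only at the origin, see \cite[Thm.~4]{CGM}. So (P) holds. When $\lambda$ is a root of unity, Theorem~\ref{T-res}(ii) shows that $F$ is not $\cC^0$-locally integrable.

Let $\mathcal E_d$ be the set of $t\in(-2,2)$, with $\lambda$ not a root of unity, for which \eqref{E-lin} holds for some $g\ne0$ of degree at most $d$. If $\lambda$ is not a root of unity and $t\notin\mathcal E_d$, some Birkhoff constant is non-zero. The first such constant is purely imaginary, since $F$ preserves area. Hence $p$ is a twist point and Theorem~\ref{T-main} applies. By Lemma~\ref{L-val}, the elements of $\mathcal E_d$ are integral over $\Z[1/(2d+2)!]$.

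Let us see that $\mathcal E_d$ is finite. The coefficients of $[g(X)]_1$ belong to $\Q(t)[a_2,\dots,a_d]$, and their denominators are products of the $c_k$ with $k\neq\pm1$. For a transcendental value of $t$, Lemma~\ref{L-val} says that their only common zero is $a_2=\dots=a_d=0$. By the Nullstellensatz, a power of each $a_j$ is a combination of finitely many of them, with coefficients in $\Q(t)[a_2,\dots,a_d]$. These identities can be specialized at every $t$ for which $\lambda$ is not a root of unity, apart from the finitely many poles of their coefficients. So $\mathcal E_d$ is contained in this set of poles.

Finally, for $d=2$ we can rescale to $g(y)=y^2$. By \eqref{E-rec}, the coefficient of $u^2v$ in $g(X)$ is
\[
\frac{2(2t+1)}{(2-t)(t+1)},
\]
which vanishes only at $t=-1/2$. For this value, the coefficients of $uv$, $v^2$, $u^3$, $u^2v^2$ and $u^3v$ in $X$ are $\frac45$, $-\frac45$, $-\frac{64}{75}$, $\frac{96}{125}$ and $\frac{896}{375}$. The coefficient of $u^3v^2$ in $g(X)$ is then
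\[
2\left(\frac{96}{125}+\frac{896}{375}+\frac45\cdot\frac{64}{75}\right)=\frac{192}{25}\ne0.
\]
Hence $\mathcal E_2=\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. Anastassiou. \emph{On normal forms and first integrals of planar maps at elliptic fixed points}. arXiv:2609.21417 (2026).

\bibitem{AZ} M.-C. Arnaud, M. Zavidovique. \emph{Actions of symplectic homeomorphisms/diffeomorphisms on foliations by curves in dimension 2}. arXiv:2011.01546 (2020).

\bibitem{AP} D. K. Arrowsmith, C. M. Place. \emph{An Introduction to Dynamical Systems}. Cambridge University Press, 1990.

\bibitem{AM} M. F. Atiyah, I. G. Macdonald. \emph{Introduction to Commutative Algebra}. Addison-Wesley, 1969.

\bibitem{Ca} S. Cantat. \emph{Invariant hypersurfaces in holomorphic dynamics}. Math. Res. Lett. 17 (2010), 833--841.

\bibitem{CGM} A. Cima, A. Gasull, V. Ma\~nosa. \emph{Non-integrability of measure preserving maps via Lie symmetries}. J. Differential Equations 259 (2015); arXiv:1503.05348.

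\bibitem{Cu} R. Cushman. \emph{Examples of nonintegrable analytic Hamiltonian vector fields with no small divisors}. Trans. Amer. Math. Soc. 238 (1978), 45--55.

\bibitem{FL} A. Florio, P. Le Calvez. \emph{Torsion of instability zones for conservative twist maps on the annulus}. arXiv:2006.04447 (2020).

\bibitem{Go} X. Gong. \emph{Fixed points of elliptic reversible transformations with integrals}. Ergodic Theory Dynam. Systems 16 (1996).

\bibitem{H} M. R. Herman. \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol.~1}. Ast\'erisque 103--104 (1983).

\bibitem{KH} A. Katok, B. Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem{L} G. Lowther. Argument on the non-integrability of the Cohen map, as reported in \cite{CGM}.

\bibitem{Mo} J. Moser. \emph{On the integrability of area preserving Cremona mappings near an elliptic fixed point}. Bol. Soc. Mat. Mexicana (2) 5 (1960), 176--180.

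\bibitem{R} R. C. Robinson. \emph{Generic properties of conservative systems}. Amer. J. Math. 92 (1970), 562--603.

\bibitem{RT} M. Rychlik, M. Torgerson. \emph{Algebraic non-integrability of the Cohen map}. New York J. Math. 4 (1998), 57--74.

\end{thebibliography}

\end{document}
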